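\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title{Truthful Allocation for Any Number of Players:\\ Structure and Tight Limits on Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic truthful mechanisms that allocate all of $m$ indivisible items to $n$ players with additive valuations, without money. For two players these mechanisms were characterized by Amanatidis, Birmpas, Christodoulou and Markakis, who deduced that the best maximin share guarantee is $1/\lfloor m/2\rfloor$. For more players, a bound of this order was known only under additional axioms. We prove that for every fixed $n\ge2$ the best guarantee is $\Theta(1/m)$, with no further assumption on the mechanism. The same holds for approximate envy-freeness up to any fixed number of items.

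The proof rests on a structure theorem for any number of players. In a truthful mechanism with a positive guarantee, the options of each player split into a \emph{picking part}, where only a few items can be swapped at a time, and an \emph{exchange part}, which is covered by a bounded number of available bundles. We deduce that every player but one can be held to a constant number of items out of a constant fraction of all the items.
\end{abstract}

\section{Introduction}

A set of indivisible items is to be divided among players with additive valuations, and no money may change hands. The valuations are private, so the division rule should be truthful. We ask how fair a deterministic rule of this kind can be.

Without incentives, every player can be given a constant fraction of her maximin share \citep{PW14}, and envy can be limited to one item \citep{LMMS04}. The best known truthful rule that allocates all the items is far weaker. In the \emph{serial mechanism}, each of the first $n-1$ players takes one item and the last player takes the rest. \citet{ABM16} showed that, for $m\ge n+2$, this guarantees a $1/\lfloor (m-n+2)/2\rfloor$ fraction of the maximin share. They asked whether better mechanisms exist.

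\citet{ABCM17} answered the question for two players. They described all truthful mechanisms and concluded that the serial mechanism is optimal. The case of more players was left open, and it does not reduce to theirs. If we fix the reports of all but two players, the fixed players can absorb items, so the other two face a mechanism that may discard items. For such mechanisms the two-player bound is false (Example~\ref{ex:discard}). One has to understand why additional players cannot serve as a place to discard items.

\subsection{Contribution}

Our main result is that \emph{for every fixed number of players, the serial mechanism is optimal up to a constant factor}. For each $n\ge 2$ there is a constant $C_n$ such that no truthful mechanism that allocates all the items guarantees more than a $C_n/m$ fraction of the maximin share. Moreover, if all players have a positive guarantee, then at most one of them has a guarantee above $C_n/m$ (Application~\ref{app:mms}). The bound remains of order $1/m$ if the share is defined with any fixed larger number of bundles. It also holds for approximate envy-freeness up to any fixed number of items (Application~\ref{app:envy}).

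We obtain these bounds by studying the \emph{menu} of a player, the family of bundles she can secure when the other reports are fixed. All the fairness notions above require that only a bounded number of items be missing from each menu. Under this condition alone, we show that every menu has a picking part and an exchange part, with parameters independent of $m$ (Theorem~\ref{thm:structure}).

The key step is the Cube Lemma, which holds for every truthful mechanism that allocates all the items. It says that the joint influence of all the other players on one player is a sum of terms of dimension at most $n-1$. On the other hand, a choice between large bundles is subject to exactly such joint influence, since anyone can take an item out of a large bundle. Hence choices between large bundles must be low-dimensional.

The structure theorem is a necessary condition, and we do not obtain a full characterization. Also, the last step of the proof uses Ramsey's theorem, so $C_n$ is very large. We determine the order of the optimal guarantee in $m$, but not its exact value.

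\subsection{Related Work}

The closest works are \citet{ABCM17} and \citet{BM24}. The former prove that truthful mechanisms for two players are picking-exchange mechanisms. Our terminology and the notion of strong desire come from there, although we do not use their characterization. The latter allow any number of players and allow discarding, but assume nonbossiness and neutrality. They show that only serial-quota mechanisms remain, which gives the exact bound $1/\lfloor (m-n+2)/2\rfloor$ for this class, and they ask for impossibility results without one of the two axioms. We drop both, in the model where all items are allocated. The earlier characterization of \citet{Papai00} also assumes Pareto efficiency.

Randomization changes the picture. Following \citet{BT24} and \citet{BFM26}, \citet{MTW26} give a truthful-in-expectation mechanism that guarantees $1/6$ of the maximin share in every outcome. \citet{BF26} prove constant upper bounds for such mechanisms. Together with the former result, ours shows that determinism costs a factor $\Theta(m)$ for every fixed $n$.

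Several of our tools have a history elsewhere. Menus are the option sets of social choice theory \citep{BP90}. Alternating sums over a cube of profiles were used by \citet{Walker80} to rule out budget balance, and allocating all the items plays the role of budget balance here. Our iterated differences are modeled on Hadwiger's invariants of polytopes and on the filtration of \citet{VG87}. We also use the projections underlying the decomposition of \citet{ES81}, and we use Ramsey's theorem to obtain order invariance in the manner of \citet{Yao81}.

\section{Preliminaries and Notation}

There are $n\ge2$ players and a set $M=[m]$ of items. A valuation is a vector $v\in\mathbb R^m_{>0}$, and $v(A)=v\cdot\one_A$, where $\one_A$ is the indicator vector of $A\subseteq M$. A \emph{mechanism} $\X$ maps each profile $\mathbf v=(v_1,\dots,v_n)$ to a partition $(X_1(\mathbf v),\dots,X_n(\mathbf v))$ of $M$. Parts of a partition may be empty. We write $x_i(\mathbf v)=\one_{X_i(\mathbf v)}$, so that
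\begin{equation}\label{eq:complete}
x_1(\mathbf v)+\dots+x_n(\mathbf v)=\one_M .
\end{equation}
The mechanism is \emph{truthful} if $v_i(X_i(\mathbf v))\ge v_i(X_i(v_i',\mathbf v_{-i}))$ for all $\mathbf v$, $i$ and $v_i'$.

A \emph{direction} is a nonzero vector $d\in\{-1,0,1\}^m$. Let $d^+$ and $d^-$ be its sets of positive and negative coordinates. We say that $d$ \emph{involves} the items of $d^+\cup d^-$, and that its \emph{size} is $\max\{|d^+|,|d^-|\}$. A valuation $v$ is \emph{strict} if $v\cdot d\neq0$ for every direction $d$, i.e., no two bundles have the same value. We only evaluate mechanisms on strict profiles, so tie-breaking plays no role.

\begin{definition}
For strict reports $\mathbf v_{-i}$, the \emph{menu} $\F_i(\mathbf v_{-i})$ consists of all subsets of the bundles $X_i(v_i,\mathbf v_{-i})$, as $v_i$ ranges over strict valuations. Its members are called \emph{feasible}. An item $g$ is \emph{blocked} if $\{g\}$ is not feasible. A mechanism is \emph{$k$-open} if every menu has at most $k$ blocked items.
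\end{definition}

For a nonempty family $\F$ of sets and a strict $v$, let $x_\F(v)$ be the indicator vector of the most valuable member of $\F$. For a truthful mechanism and $\F=\F_i(\mathbf v_{-i})$ we have $x_i(\mathbf v)=x_\F(v_i)$.

A valuation \emph{strongly desires} $S$ if each item of $S$ is worth more than $M\setminus S$. In that case, if $S\in\F$, every most valuable member of $\F$ contains $S$.

Two strict valuations $v,v'$ are \emph{$d$-adjacent} if $v\cdot e$ and $v'\cdot e$ have the same sign for all directions $e\neq\pm d$. They may also agree on $d$.

\begin{lemma}\label{lem:adj}
(i) If $v,v'$ are $d$-adjacent, then $x_\F(v)-x_\F(v')\in\{0,d,-d\}$.

(ii) Any two strict valuations $v,v'$ are joined by a finite sequence of strict valuations in which consecutive terms are adjacent, and along which every direction on which $v,v'$ agree keeps its sign.
\end{lemma}

\begin{proof}
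(i) If $e=x_\F(v)-x_\F(v')$ is nonzero, then $v\cdot e>0>v'\cdot e$, so $e=\pm d$.

(ii) Perturb $v'$, without changing any sign, so that the segment from $v$ meets the hyperplanes $e^\perp$ one at a time. Take $v$, a point between each two consecutive crossings, and $v'$.
\end{proof}

A direction $d$ is a \emph{swap} of $\F$ if $x_\F(v)\ne x_\F(v')$ for some $d$-adjacent $v,v'$. If $d$ is a swap of a menu, then $d^+$ and $d^-$ are both feasible.

\subsection{Fairness concepts}

The \emph{1-out-of-$q$ maximin share} $\mu^q(v)$ is the maximum of $\min_j v(B_j)$ over all partitions $(B_1,\dots,B_q)$ of $M$. The usual \emph{maximin share} is $\mu^n$ \citep{Budish11}, and larger values of $q$ give weaker benchmarks. Let $\rho\in(0,1]$.

\begin{definition}
A mechanism \emph{guarantees $\rho\mu^q$} to player $i$ if $v_i(X_i(\mathbf v))\ge\rho\,\mu^q(v_i)$ for every $\mathbf v$. It is \emph{$\rho$-envy-free up to $c$ items} if for all $\mathbf v,i,j$ there is a set $Z$ of at most $c$ items with $v_i(X_i(\mathbf v))\ge\rho\, v_i(X_j(\mathbf v)\setminus Z)$.
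\end{definition}

\section{The Structure of Truthful Mechanisms}\label{sec:structure}

We first describe the shape that menus must have, and then show why truthfulness forces it.

\subsection{Picking Parts and Exchange Parts}

\begin{definition}\label{def:dec}
A menu $\F$ is \emph{$(s,\kappa)$-decomposable} if there is a partition $(P,E_1,\dots,E_\kappa)$ of $M$ such that
\begin{enumerate}
\item every swap of $\F$ that involves an item of $P$ has size at most $s$, and
\item $A\cup E_\gamma\in\F$ for every feasible $A\subseteq P$ and every $\gamma\in[\kappa]$.
\end{enumerate}
We call $P$ the \emph{picking part} and $E_1\cup\dots\cup E_\kappa$ the \emph{exchange part}.
\end{definition}

\begin{example}
Suppose a player may take one item of $\{1,2,3,4\}$ together with either $\{5,6\}$ or $\{7,8\}$. Her menu is $(1,2)$-decomposable, with $P=\{1,2,3,4\}$.

Suppose instead that $M$ is split into more than $\kappa$ blocks, each of size more than $s$, and she may take one block. Any two blocks form a swap, so $P$ would have to be empty. Each $E_\gamma$ would have to lie in a single block. Hence this menu is not $(s,\kappa)$-decomposable.
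\end{example}

Menus of the second kind are useful when items may be discarded.

\begin{example}\label{ex:discard}
Let $n=2$, and split $m=b^2$ items into $b\ge2$ blocks of size $b$. On a strict profile, let $g$ be the favorite item of player 1. Player 2 receives her best set of the form $B\setminus\{g\}$, where $B$ is a block. Player 1 receives either $\{g\}$ or all the items outside the two blocks that player 2 values most, whichever she prefers. The remaining items are discarded.

The two bundles are disjoint, because player 2 chooses within one of her two best blocks. Each player gets her best member of a family determined by the other's report, so the rule is truthful. Player 1 gets at least $v_1(M)/(2b+1)$ and player 2 at least $v_2(M\setminus\{g\})/b$. Thus both get an $\Omega(1/\sqrt m)$ fraction of their maximin shares.
\end{example}

\subsection{Truthfulness and Decomposable Menus}

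From now on, let
\[
s=(n-1)(k+1)\qquad\text{and}\qquad \kappa=3^{n-1}.
\]
A direction is \emph{large} if its size exceeds $s$.

\begin{theorem}\label{thm:structure}
Every menu of a truthful $k$-open mechanism for $n$ players is $(s,\kappa)$-decomposable.
\end{theorem}

We give the steps of the proof here. The proofs of the more technical lemmata are in Appendix~\ref{sec:appA}.

\subsubsection{Alternating Sums over a Cube}

Let $V$ be a subspace of $\mathbb R^m$. A function $\varphi$ on strict valuations is \emph{$V$-determined} if $\varphi(v)$ depends only on the signs of $v\cdot e$ for the directions $e\in V$. For instance, $x_\F$ is $V$-determined when $V$ is spanned by the vectors $\one_A-\one_B$ with $A,B\in\F$.

The next lemma is the only place where the proof of Theorem~\ref{thm:structure} uses \eqref{eq:complete}.

\begin{lemma}[Cube Lemma]\label{lem:cube}
Let $\X$ be truthful. Fix a player $i$ and strict valuations $v_j^0,v_j^1$ for each $j\ne i$. For $a\in\{0,1\}^{[n]\setminus\{i\}}$ write $\mathbf v^a=(v_j^{a_j})_{j\neq i}$ and $|a|=\sum_j a_j$. Then
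\[
\Phi(v_i)=\sum_a(-1)^{|a|}\,x_i(v_i,\mathbf v^a)
\]
is a finite sum of functions, each of which is $V$-determined for some subspace $V$ of dimension at most $n-1$.
\end{lemma}

\begin{proof}
Join $v_j^0$ to $v_j^1$ as in Lemma~\ref{lem:adj}(ii), and telescope in each coordinate $j$. This writes $\Phi$ as a finite sum of functions of the same form, in each of which $v_j^0,v_j^1$ are $d_j$-adjacent for some direction $d_j$. It suffices to show that such a function, which we again call $\Phi$, is $V$-determined for $V=\operatorname{span}\{d_j: j\ne i\}$.

By \eqref{eq:complete}, and since $\sum_a(-1)^{|a|}=0$,
\[
\Phi(v_i)=-\sum_{j\ne i}\ \sum_a(-1)^{|a|}\,x_j(v_i,\mathbf v^a).
\]
In the inner sum, pair the terms that differ only in $a_j$. Within a pair, player $j$ faces the same menu, so the inner sum is a multiple of $d_j$ by Lemma~\ref{lem:adj}(i). Hence $\Phi(v_i)\in V$ for every strict $v_i$.

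Now let $v_i,v_i'$ be $d$-adjacent. By the definition of $\Phi$ and Lemma~\ref{lem:adj}(i), the difference $\Phi(v_i)-\Phi(v_i')$ is a multiple of $d$. It also lies in $V$. So it is zero unless $d\in V$ and the two valuations disagree on $d$. Lemma~\ref{lem:adj}(ii) completes the proof.
\end{proof}

\subsubsection{Bounding the Dimension of Large Swaps}

We need an operation that eliminates the low-dimensional terms of the Cube Lemma. A \emph{flag} of length $r$ is a sequence $(d_1,\dots,d_r)$ of linearly independent directions. Given a flag, we use the following notation.
\begin{itemize}
\item $V_\ell=\operatorname{span}\{d_1,\dots,d_\ell\}$, with $V_0=\{0\}$.
\item $u_\ell$ is the component of $d_\ell$ orthogonal to $V_{\ell-1}$.
\item $W_\ell$ is the set of valuations $w$ such that the directions orthogonal to $w$ are exactly the directions in $V_\ell$.
\end{itemize}
Thus $W_0$ is the set of strict valuations, and $W_\ell$ is open and dense in $V_\ell^\perp\cap\mathbb R^m_{>0}$ (which may be empty). If $w\in W_\ell$, then $w\pm\varepsilon u_\ell\in W_{\ell-1}$ for all small $\varepsilon>0$. For an $\mathbb R^m$-determined function $\varphi$, define $\Delta_0\varphi=\varphi$ and
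\[
\Delta_\ell\varphi(w)=\Delta_{\ell-1}\varphi(w+\varepsilon u_\ell)-\Delta_{\ell-1}\varphi(w-\varepsilon u_\ell)\qquad(w\in W_\ell),
\]
where $\varepsilon>0$ is sufficiently small. This is linear in $\varphi$, and depends only on the values of $\varphi$ arbitrarily close to $w$.

\begin{lemma}\label{lem:vanish}
The value $\Delta_\ell\varphi(w)$ is well defined and depends only on the signs of $w\cdot e$ over all directions $e$. If $\varphi$ is $V$-determined and $V_r\not\subseteq V$, then $\Delta_r\varphi=0$ on $W_r$.
\end{lemma}

So a flag of length $n$ eliminates the alternating sum of the Cube Lemma. When the flag begins with a large direction, it eliminates each term of that sum separately. The reason is that the other players can break up a large bundle by asking for one of its items.

\begin{lemma}\label{lem:dim}
Let $\F$ be a menu of a truthful $k$-open mechanism. For every flag of length $n$ whose first direction is large, $\Delta_n x_\F=0$ on $W_n$.
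\end{lemma}

\subsubsection{Isolating the Exchange Part}

Start from a large swap and extend it to a flag that is as long as possible while $\Delta_r x_\F$ stays nonzero. By Lemma~\ref{lem:dim} this stops before length $n$. At that point $\Delta_r x_\F$ has no jumps, so it is a nonzero constant. In other words, the player faces a choice in the directions of the flag however much she values the items outside it. This gives the following.

\begin{lemma}\label{lem:isolate}
Let $d$ be a large swap of a menu $\F$ of a truthful $k$-open mechanism. There are a set $U\supseteq d^+\cup d^-$ and a partition $(K_1,\dots,K_\kappa)$ of $U$ such that $A\cup K_\gamma\in\F$ for every $\gamma$ and every feasible $A$ disjoint from $U$.
\end{lemma}

\subsubsection{Assembling the Partition}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
List the large swaps of $\F$. Let $U^1,\dots,U^L$ and $K^\ell_\gamma$ be the sets that Lemma~\ref{lem:isolate} gives for them. Put
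\[
\widehat K^\ell_\gamma=K^\ell_\gamma\setminus(U^1\cup\dots\cup U^{\ell-1}),\qquad
E_\gamma=\bigcup_{\ell}\widehat K^\ell_\gamma,\qquad
P=M\setminus\bigcup_\ell U^\ell .
\]
Then $(P,E_1,\dots,E_\kappa)$ is a partition of $M$, and no large swap involves an item of $P$.

Let $A\subseteq P$ be feasible. Add to it the sets $\widehat K^L_\gamma,\widehat K^{L-1}_\gamma,\dots,\widehat K^1_\gamma$, in this order. Just before $\widehat K^\ell_\gamma$ is added, the current set is disjoint from $U^\ell$. Each step therefore preserves feasibility, and $A\cup E_\gamma\in\F$.
\end{proof}

\section{Open Mechanisms and Implications on Fairness}\label{sec:fair}

We now turn the structure theorem into bounds on fairness. The proofs missing from this section are in Appendix~\ref{sec:appB}.

\subsection{All Players but One Have Narrow Menus}

A menu $\F$ is \emph{$C$-narrow} if there is a set $Y$ of at least $m/C$ items such that $|A\cap Y|\le C$ for all $A\in\F$.

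\begin{theorem}\label{thm:main}
For all $n\ge2$ and $k\ge0$ there is a constant $C=C(n,k)$ with the following property. In every truthful $k$-open mechanism for $n$ players and any number of items, all players except at most one have a $C$-narrow menu.
\end{theorem}

The exception is needed, as the last player of the serial mechanism shows.

For the rest of this subsection, fix a truthful $k$-open mechanism and a decomposition of each of its menus. For a feasible set $A$, let $Y(A)=\{g\in M: A\cup\{g\}\notin\F\}$. A player who gives up a few items of her picking part can get only a few items in return:

\begin{lemma}\label{lem:extend}
If $A$ is feasible and lies in the picking part of $\F$, then every member of $\F$ contains at most $s|A|$ items of $Y(A)$.
\end{lemma}

So, in a menu that is not narrow, a random item can almost always be added to a small set of this kind. We will use this to make two players take the same item.

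Fix strict reports for players $3,\dots,n$, and let
\[
\theta_\ell=(k+1)(\kappa+2)^\ell,\qquad t=\theta_{2\kappa+3}.
\]
Let $z=(z_1,z_2,\dots)$ be a sequence of at least $t$ distinct items. The strict valuation $\operatorname{lex}(z)$ assigns the values $2^m,2^{m-1},\dots,2$ first to $z_1,\dots,z_t$, and then to the other items in the order of their indices. It depends only on the first $t$ terms of $z$, and it strongly desires $\{z_1,\dots,z_p\}$ for each $p\le t$. For $i\in\{1,2\}$, let $\F_i(z)$ be the menu of player $i$ when player $3-i$ reports $\operatorname{lex}(z)$.

\begin{definition}
A set $H\subseteq M$ is \emph{tame} if the following holds for each $i\in\{1,2\}$ and each sequence $z$ of $t$ distinct items of $H$. Whenever $A\subseteq H$ has at most $t$ items, belongs to $\F_i(z)$ and lies in its picking part, we have $A\cup\{g\}\in\F_i(z)$ for every $g\in H\setminus\{z_1,\dots,z_t\}$.
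\end{definition}

\begin{lemma}\label{lem:tame}
Let $R>t$ be an integer and $C=\max\{st,\,2^{R+3}R^{t+1}\}$. If neither player 1 nor player 2 has a $C$-narrow menu, then there is a tame set of $R$ items.
\end{lemma}

Given a sequence $z$ of $2t$ distinct items, a \emph{$\theta$-bridge} is a set consisting of one of the items $z_1,\dots,z_\theta$ and $\theta$ of the items $z_{\theta+1},\dots,z_{2t}$. A feasible bridge lets a player take one of her opponent's top items together with many others.

\begin{lemma}\label{lem:bridge}
Let $z$ be a sequence of $2t$ distinct items of a tame set, and let $i\in\{1,2\}$. Then $\F_i(z)$ contains a $\theta_\ell$-bridge for all but at most $\kappa+1$ of the indices $\ell\in\{0,\dots,2\kappa+2\}$.
\end{lemma}

It remains to place a bridge of each player so that the two cross. We use the theorem of \citet{Ramsey30}: for all positive integers $a,b,c$ there is an $R$ such that every coloring of the $a$-element subsets of an $R$-element set with $c$ colors is constant on the $a$-element subsets of some $b$-element set.

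\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$ from Ramsey's theorem with $a=2t$, $b=4t+1$, and one color for each pair of families of subsets of $[2t]$. Take $C$ from Lemma~\ref{lem:tame}. Both depend only on $n$ and $k$. Suppose that two players, say 1 and 2, have no $C$-narrow menu. Then there is a tame set $H$ of $R$ items.

Given a $2t$-element subset of $H$, let $z$ list it in increasing order and $z'$ in decreasing order. Color the subset with the pair $(\mathcal A_1,\mathcal A_2)$, where
\begin{align*}
\mathcal A_1&=\{I\subseteq[2t]:\{z_j:j\in I\}\in\F_1(z)\},\\
\mathcal A_2&=\{I\subseteq[2t]:\{z'_j:j\in I\}\in\F_2(z')\}.
\end{align*}
There are items $h_{-2t}<\dots<h_0<\dots<h_{2t}$ of $H$ all of whose $2t$-element subsets have the same color $(\mathcal A_1,\mathcal A_2)$.

By Lemma~\ref{lem:bridge}, one of the $2\kappa+3$ values $\theta=\theta_\ell$ gives a bridge to both players. So there are $p,p'\le\theta$ and $\theta$-element sets $I,I'\subseteq\{\theta+1,\dots,2t\}$ with
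\[
\{p\}\cup I\in\mathcal A_1\qquad\text{and}\qquad\{p'\}\cup I'\in\mathcal A_2 .
\]
Menus are closed under subsets, so we may shrink $I$ and $I'$ until $|I|=p'-1$ and $|I'|=p-1$. We now build two new sequences $y,y'$ of length $2t$. First set
\[
y_j=h_{j-p}\quad(p\le j\le 2t),\qquad y'_j=h_{p'-j}\quad(p'\le j\le 2t).
\]
Let $y_1,\dots,y_{p-1}$ be the items $y'_j$, $j\in I'$, in increasing order. These are all smaller than $h_0$. Let $y'_1,\dots,y'_{p'-1}$ be the items $y_j$, $j\in I$, in decreasing order. These are all larger than $h_0$. Hence $y$ is increasing, $y'$ is decreasing, and $y_p=y'_{p'}=h_0$. Since the color is constant,
\begin{align*}
\{y'_1,\dots,y'_{p'}\}&=\{y_j:j\in\{p\}\cup I\}\in\F_1(y),\\
\{y_1,\dots,y_p\}&=\{y'_j:j\in\{p'\}\cup I'\}\in\F_2(y').
\end{align*}
Let player 1 report $\operatorname{lex}(y')$ and player 2 report $\operatorname{lex}(y)$. Each of them strongly desires a feasible set that contains $h_0$. So both receive $h_0$, a contradiction.
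\end{proof}

\subsection{Applications to Maximin Shares and Envy}

The fairness concepts we consider share one necessary condition.

\begin{lemma}\label{lem:necessary}
Suppose that a mechanism guarantees $\rho\mu^q$ to player $i$, or that it is $\rho$-envy-free up to $c$ items and $q=n(c+1)$. Then for every menu $\F$ of player $i$ and every $Y\subseteq M$ there is an $A\in\F$ with
\[
|A\cap Y|\ge\rho\,\lfloor |Y|/q\rfloor .
\]
Consequently, $\F$ has at most $q-1$ blocked items, and if $\F$ is $C$-narrow for some $C\ge1$, then $\rho\le 2qC^2/m$.
\end{lemma}

\begin{application}\label{app:mms}
Fix $q\ge n\ge2$. The largest $\rho$ for which a truthful mechanism guarantees $\rho\mu^q$ to all $n$ players is $\Theta(1/m)$. In particular, this holds for the maximin share.

Moreover, if a truthful mechanism guarantees $\rho_i\mu^q$ to each player $i$, where all $\rho_i>0$, then $\rho_i\le 2q\,C(n,q-1)^2/m$ for all players except at most one.
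\end{application}

\begin{proof}
By Lemma~\ref{lem:necessary} the mechanism is $(q-1)$-open. By Theorem~\ref{thm:main}, all players except at most one have a $C(n,q-1)$-narrow menu, and Lemma~\ref{lem:necessary} bounds their guarantees. For the other direction, the serial mechanism is truthful, and for $m\ge n+2$ it guarantees $\mu^n/\lfloor(m-n+2)/2\rfloor$ to every player \citep{ABM16}. Since $\mu^n\ge\mu^q$, the bound is tight.
\end{proof}

\begin{application}\label{app:envy}
Fix $n\ge2$ and $c\ge1$. The largest $\rho$ for which a truthful mechanism is $\rho$-envy-free up to $c$ items is $\Theta(1/m)$.
\end{application}

\begin{proof}
The upper bound follows in the same way, with $q=n(c+1)$. In the serial mechanism with $m>n$, all bundles but the last are singletons. Each of the first $n-1$ players values her item at least as much as each of the $m-n+1$ items in the last bundle. So this mechanism is $\frac1{m-n}$-envy-free up to one item.
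\end{proof}

\begin{remark}
Suppose a truthful mechanism is \emph{ordinal}, i.e., it uses only the players' rankings of the items. Then every swap has size one, so Definition~\ref{def:dec} holds with $P=M$ and the Cube Lemma is not needed. For ordinal mechanisms, Theorem~\ref{thm:main} and Application~\ref{app:mms} therefore hold even when items may be discarded.
\end{remark}

\section{Discussion}

For every fixed number of players, a truthful mechanism that allocates all the items cannot improve on the serial mechanism by more than a constant factor. Bossiness, unequal treatment of the items and cardinal information do not change this.

Our constant is a hypergraph Ramsey number, so the theorem says nothing when $n$ is comparable to $m$. It remains open whether the serial mechanism is exactly optimal for $n\ge3$. A first step would be to decide whether the exchange part is needed at all, that is, whether a truthful $k$-open mechanism can have swaps whose size is not bounded in terms of $n$ and $k$. Finally, the Cube Lemma does not assume openness, and it may be of use for the full characterization problem.

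\begin{thebibliography}{99}
\small
\bibitem[Amanatidis et~al.(2016)]{ABM16} G.~Amanatidis, G.~Birmpas, and E.~Markakis. On truthful mechanisms for maximin share allocations. In \emph{IJCAI}, 2016. arXiv:1605.04026.

\bibitem[Amanatidis et~al.(2017)]{ABCM17} G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis. Truthful allocation mechanisms without payments: Characterization and implications on fairness. In \emph{EC}, 2017. arXiv:1705.10706.

\bibitem[Babaioff et~al.(2026)]{BFM26} M.~Babaioff, U.~Feige, and N.~Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. arXiv:2604.27211, 2026.

\bibitem[Babaioff and Frosh(2026)]{BF26} M.~Babaioff and G.~Frosh. On the limitations of truthful maximin share approximation. arXiv:2611.41740, 2026.

\bibitem[Babaioff and Manaker Morag(2024)]{BM24} M.~Babaioff and N.~Manaker Morag. On truthful mechanisms without Pareto-efficiency: Characterizations and fairness. arXiv:2411.11131, 2024.

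\bibitem[Barber\`a and Peleg(1990)]{BP90} S.~Barber\`a and B.~Peleg. Strategy-proof voting schemes with continuous preferences. \emph{Social Choice and Welfare}, 7, 1990.

\bibitem[Bu and Tao(2024)]{BT24} X.~Bu and B.~Tao. Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness. arXiv:2407.13634, 2024.

\bibitem[Budish(2011)]{Budish11} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119, 2011.

\bibitem[Efron and Stein(1981)]{ES81} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Annals of Statistics}, 9, 1981.

\bibitem[Lipton et~al.(2004)]{LMMS04} R.~Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem[Ma et~al.(2026)]{MTW26} M.~Ma, B.~Tao, and F.~Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.

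\bibitem[P\'apai(2000)]{Papai00} S.~P\'apai. Strategyproof multiple assignment using quotas. \emph{Review of Economic Design}, 5, 2000.

\bibitem[Procaccia and Wang(2014)]{PW14} A.~Procaccia and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. In \emph{EC}, 2014.

\bibitem[Ramsey(1930)]{Ramsey30} F.~P. Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 30, 1930.

\bibitem[Varchenko and Gelfand(1987)]{VG87} A.~Varchenko and I.~Gelfand. Heaviside functions of a configuration of hyperplanes. \emph{Functional Analysis and Its Applications}, 21, 1987.

\bibitem[Walker(1980)]{Walker80} M.~Walker. On the nonexistence of a dominant strategy mechanism for making optimal public decisions. \emph{Econometrica}, 48, 1980.

\bibitem[Yao(1981)]{Yao81} A.~C. Yao. Should tables be sorted? \emph{Journal of the ACM}, 28, 1981.
\end{thebibliography}

\appendix

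\section{Missing Material from Section \ref{sec:structure}}\label{sec:appA}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:vanish}}]
For small $\varepsilon$, the sign of $(w\pm\varepsilon u_\ell)\cdot e$ is the sign of $w\cdot e$ if that is nonzero, and the sign of $\pm u_\ell\cdot e$ otherwise. By induction on $\ell$, if $\varphi$ is $V$-determined, then $\Delta_\ell\varphi(w)$ does not depend on $\varepsilon$ and depends only on the signs of $w\cdot e$ for directions $e\in V$. Taking $V=\mathbb R^m$ gives the first claim.

For the second claim, let $\ell$ be the smallest index with $d_\ell\notin V$. Then $V\cap V_\ell=V_{\ell-1}$. Let $w\in W_\ell$. A direction $e\in V$ with $w\cdot e=0$ lies in $V_{\ell-1}$, so $u_\ell\cdot e=0$. Hence $w+\varepsilon u_\ell$ and $w-\varepsilon u_\ell$ have the same sign on every direction in $V$. Thus $\Delta_\ell\varphi=0$, and all later differences vanish too.
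\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:dim}}]
Let $\F=\F_i(\mathbf v_{-i})$. Fix the flag and a point $w\in W_n$. Let $S$ be the larger of $d_1^+$ and $d_1^-$, so that $|S|>s$.

For $w'\in W_1$, the valuations $w'\pm\varepsilon u_1$ are $d_1$-adjacent. By Lemma~\ref{lem:adj}(i), for every menu $\mathcal G$ the vector $\Delta_n x_{\mathcal G}(w)$ is therefore a multiple of $d_1$. If it is nonzero, then $d_1$ is a swap of $\mathcal G$, and so $S\in\mathcal G$.

For each $g\in S$ fix a strict valuation $\hat v^{\,g}$ that strongly desires $\{g\}$. Let $\Omega=\{0\}\cup S$. For $\omega\in\Omega^{[n]\setminus\{i\}}$, let $\mathbf v^\omega$ be the reports in which player $j\ne i$ reports $v_j$ if $\omega_j=0$, and $\hat v^{\,\omega_j}$ otherwise. Define a real function $\sigma$ by
\[
\Delta_n x_{\F_i(\mathbf v^\omega)}(w)=\sigma(\omega)\,d_1 .
\]
We will show that $\sigma$ is identically zero. The lemma is the case $\omega=(0,\dots,0)$.

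A \emph{$j$-line} is a set of $|\Omega|$ points $\omega$ that differ only in coordinate $j$. Let $Q_j$ be the operator that replaces a function by its average on each $j$-line. The $Q_j$ are commuting orthogonal projections for the standard inner product.

\smallskip\noindent\emph{Step 1: $\prod_{j\ne i}(\mathrm{Id}-Q_j)\,\sigma=0$.}
Given $\omega^0,\omega^1$ and $a\in\{0,1\}^{[n]\setminus\{i\}}$, let $\omega^a$ be the point with coordinates $\omega_j^{a_j}$. The space $V_n$ is not contained in any subspace of dimension at most $n-1$. So Lemmata~\ref{lem:cube} and~\ref{lem:vanish} give $\sum_a(-1)^{|a|}\sigma(\omega^a)=0$. Averaging over $\omega^1$ gives the claim at the point $\omega^0$.

\smallskip\noindent\emph{Step 2: $\sigma$ is nonzero on at most $k+1$ points of each $j$-line.}
Fix a strict valuation $v^S$ that strongly desires $S$. Suppose that $\sigma(\omega)\neq0$ and $\omega_j=g\in S$. Then $S\in\F_i(\mathbf v^\omega)$, so player $i$ receives all of $S$ in the profile $(v^S,\mathbf v^\omega)$. In this profile, player $j$ strongly desires $\{g\}$ and does not receive it. Hence $g$ is blocked in her menu. That menu does not depend on $\omega_j$, so there are at most $k$ such items $g$ on the line. The point with $\omega_j=0$ accounts for at most one more.

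\smallskip\noindent\emph{Step 3: $\sigma=0$.}
By Step 2 and the Cauchy--Schwarz inequality, every $j$-line $L$ satisfies
\[
\sum_{\omega\in L}(Q_j\sigma)(\omega)^2=\frac1{|\Omega|}\Big(\sum_{\omega\in L}\sigma(\omega)\Big)^2\le\frac{k+1}{|\Omega|}\sum_{\omega\in L}\sigma(\omega)^2 .
\]
Expand $\sigma$ in a common orthonormal eigenbasis of the $Q_j$. By Step 1, each eigenvector with a nonzero coefficient is fixed by at least one $Q_j$. Therefore
\[
\|\sigma\|^2\le\sum_{j\ne i}\|Q_j\sigma\|^2\le\frac{(n-1)(k+1)}{|\Omega|}\,\|\sigma\|^2=\frac{s}{|\Omega|}\,\|\sigma\|^2 .
\]
Since $|\Omega|>s$, we get $\sigma=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:isolate}}]
Write $x=x_\F$. Take $d$-adjacent valuations on which $x$ differs. The segment between them crosses $d^\perp$ at a point of $W_1$ for the flag $(d)$, and $\Delta_1x\ne0$ there.

Let $r$ be the largest number in $\{1,\dots,n-1\}$ for which some flag $(d_1,\dots,d_r)$ with $d_1=d$ has $\Delta_rx\neq0$ at some point of $W_r$. Fix such a flag. For every extension of it by one direction, $\Delta_{r+1}x=0$. This follows from the choice of $r$ if $r<n-1$, and from Lemma~\ref{lem:dim} if $r=n-1$.

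\smallskip\noindent\emph{Step 1: $\Delta_rx$ is nonzero everywhere on $W_r$.}
Each direction $e\notin V_r$ cuts out a hyperplane of $V_r^\perp$. Two such directions $e,e'$ cut out the same hyperplane exactly when $V_r+\mathbb Re=V_r+\mathbb Re'$. Let $w,w'\in W_r$. After perturbing $w'$ within $W_r$, without changing its signs, we may assume that the segment from $w$ to $w'$ meets these hyperplanes one at a time. Between crossings, $\Delta_rx$ is constant by Lemma~\ref{lem:vanish}.

Let $\bar w$ be a crossing point, on the hyperplane of $e$. Then $\bar w\in W_{r+1}$ for the flag $(d_1,\dots,d_r,e)$. As linear functionals on $V_{r+1}$, the vectors $w'-w$ and $u_{r+1}$ both have kernel $V_r$, so they are proportional. Hence the points of the segment just before and just after $\bar w$ have the same signs as $\bar w\pm\varepsilon u_{r+1}$, in some order. The change in $\Delta_rx$ at the crossing is thus $\pm\Delta_{r+1}x(\bar w)=0$. So $\Delta_rx$ is constant on $W_r$, and the constant is nonzero.

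\smallskip\noindent\emph{Step 2: the partition.}
The \emph{signature} of an item $g$ is the vector in $\{-1,0,1\}^r$ formed by the $g$-th coordinates of $d_1,\dots,d_r$. Let $U$ be the set of items with nonzero signature, and partition $U$ by signature. There are at most $3^r\le\kappa$ classes, and we add empty ones if necessary. Clearly $U\supseteq d^+\cup d^-$. Every vector of $V_r$ is zero outside $U$ and constant on each class.

\smallskip\noindent\emph{Step 3: feasibility.}
Let $A\in\F$ be disjoint from $U$. Then $\one_A\in V_r^\perp$. Add a large multiple of $\one_A$ to a point of $W_r$ and perturb within $V_r^\perp$. This gives a point $w\in W_r$ that strongly desires $A$.

Let $\mathcal O$ be the family of members of $\F$ with maximum value under $w$. All of them contain $A$. Let $V$ be the span of the vectors $\one_B-\one_{B'}$ with $B,B'\in\mathcal O$. The nonzero ones among these vectors are directions orthogonal to $w$, so $V\subseteq V_r$. Near $w$ we have $x=x_{\mathcal O}$, so $\Delta_rx_{\mathcal O}(w)\ne0$ by Step 1. Since $x_{\mathcal O}$ is $V$-determined, Lemma~\ref{lem:vanish} gives $V_r\subseteq V$. Thus $V=V_r$.

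Let $K$ be a nonempty class and $g\in K$. Some vector of $V_r=V$ is nonzero at $g$, so there are $B,B'\in\mathcal O$ with $g\in B\setminus B'$. The vector $\one_B-\one_{B'}$ is constant on $K$, so $K\subseteq B$. Hence $A\cup K\subseteq B$, and $A\cup K$ is feasible.
\end{proof}

\section{Missing Material from Section \ref{sec:fair}}\label{sec:appB}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:extend}}]
Let $Y=Y(A)$. Choose a strict valuation $v$ that differs from $\one_Y$ by less than $1/(2m)$ in each coordinate. The best feasible set for $v$ then maximizes $|B\cap Y|$ over $B\in\F$. By avoiding finitely many further hyperplanes in the choice of $v$, we may assume that the ray $v+\lambda\one_A$, $\lambda\ge0$, meets the hyperplanes $e^\perp$ one at a time.

Follow the best feasible set as $\lambda$ grows. When it changes from $B$ to $B'$, the value of $B'$ overtakes that of $B$, so $|B'\cap A|>|B\cap A|$. Hence there are at most $|A|$ changes. Each change is a swap involving an item of $A$. Since $A$ lies in the picking part, each change removes at most $s$ items.

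For large $\lambda$ the valuation strongly desires $A$. The best set then contains $A$, and so it contains no item of $Y$. Thus the initial best set had at most $s|A|$ items of $Y$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:tame}}]
If $m\le C$, every menu is $C$-narrow, with $Y=M$. So $m>C\ge2R$. Consider a menu of player 1 or 2, and a feasible set $A$ of at most $t$ items in its picking part. By Lemma~\ref{lem:extend}, every feasible set has at most $st\le C$ items of $Y(A)$. The menu is not $C$-narrow, so $|Y(A)|<m/C$.

Draw a uniformly random sequence of $R$ distinct items. A violation of tameness is specified by a player, the positions of $z$ in the sequence, the positions of $A$, and a position for $g$ outside both. There are at most $2\cdot R^t\cdot2^R\cdot R$ such choices.

Fix one choice and condition on all the sampled items other than $g$. This determines $\F_i(z)$, its decomposition, and $A$. The item $g$ is uniform among the other $m-R+1\ge m/2$ items. So the violation has probability at most $2/C$. By the union bound, the sample fails to be tame with probability at most $2^{R+2}R^{t+1}/C\le1/2$.
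\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:bridge}}]
Let $(P,E_1,\dots,E_\kappa)$ be the decomposition of $\F_i(z)$. For $0\le\ell\le2\kappa+3$, let $\Gamma_\ell$ be the set of parts that contain an unblocked item among $z_1,\dots,z_{\theta_\ell}$. These sets increase with $\ell$ and there are $\kappa+1$ parts. So $\Gamma_\ell=\Gamma_{\ell+1}$ for all but at most $\kappa+1$ indices $\ell\le2\kappa+2$. Fix such an index and write $\theta=\theta_\ell$.

\smallskip\noindent\textbf{Case 1.} $P\in\Gamma_\ell$. Take an unblocked item $z_p\in P$ with $p\le\theta$. Since $t\ge(\kappa+1)\theta$, some $\theta$ of the items $z_{t+1},\dots,z_{2t}$ lie in the same part. If this part is $E_\gamma$, then together with $z_p$ they form a feasible set, by Definition~\ref{def:dec}. If it is $P$, tameness lets us add them to $\{z_p\}$ one at a time. Either way we get a feasible $\theta$-bridge.

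\smallskip\noindent\textbf{Case 2.} $P\notin\Gamma_\ell$. Among the items $z_j$ with $\theta<j\le\theta_{\ell+1}$, at least $(\kappa+1)\theta-k\ge\kappa\theta$ are unblocked. Each of them lies in a part from $\Gamma_{\ell+1}=\Gamma_\ell$, so some $E_\gamma\in\Gamma_\ell$ contains $\theta$ of them. By the definition of $\Gamma_\ell$, it also contains an item $z_p$ with $p\le\theta$. The set $E_\gamma$ is feasible, so we again get a feasible $\theta$-bridge.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:necessary}}]
Let $h=\lfloor|Y|/q\rfloor$. We may assume $h\ge1$. Fix the reports that define $\F$, and let player $i$ report a sequence of strict valuations converging to $\one_Y$. By passing to a subsequence, we may assume that the allocation is always the same. Let $A\in\F$ be her bundle.

For the share guarantee, $\mu^q$ is continuous and equals $h$ at $\one_Y$. In the limit, $|A\cap Y|\ge\rho h$.

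For envy, some player $j$ holds at least $|Y|/n\ge(c+1)h$ items of $Y$. At least $h$ of them remain after any $c$ items are removed. If $j=i$, then $|A\cap Y|\ge h\ge\rho h$. Otherwise, the envy condition gives $|A\cap Y|\ge\rho h$ in the limit.

If $q$ items were blocked, taking them as $Y$ would give $0\ge\rho$, which is false. Finally, let $\F$ be $C$-narrow. If $m<qC$, then $\rho\le1\le2qC^2/m$. Otherwise, the set $Y$ that witnesses narrowness gives $C\ge\rho\lfloor m/(qC)\rfloor\ge\rho m/(2qC)$.
\end{proof}

\end{document}
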